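\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{stmaryrd, esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[A direct proof of boundary regularity]{A direct proof of boundary regularity for Dirichlet minimizing $Q$-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Hirsch proved that a Dirichlet minimizing $Q$-valued function on a bounded $C^1$ domain is H\"older continuous up to the boundary if its boundary values are of class $C^{0,s}$ with $s>\frac12$. We give a short proof of this theorem. The decay of the energy at boundary points follows from a comparison with two explicit competitors. No compactness argument is needed, all dimensions are treated at once, and the H\"older exponent does not depend on $s$.
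\end{abstract}

\maketitle

\section*{Introduction}

F.~Almgren's $Q$-valued minimizers of the Dirichlet integral are the linear model for branched area minimizing currents. Almgren showed in \cite{Almgren} that they are H\"older continuous in the interior; our reference for the theory is the memoir \cite{DS} of C.~De Lellis and E.~Spadaro. The corresponding result at the boundary is due to J.~Hirsch \cite[Theorem 0.1]{Hirsch}. The purpose of this note is to give a simpler proof of it, in the following form.

\begin{theorem}\label{thm:main}
There is an exponent $\alpha=\alpha(N,n,Q)>0$ for which the assumptions
\begin{itemize}
\item[(a1)] $\Omega\subset\R^N$ is a bounded domain of class $C^1$,
\item[(a2)] $u\in W^{1,2}(\Omega,\A_Q(\R^n))$ is Dirichlet minimizing,
\item[(a3)] $u|_{\partial\Omega}\in C^{0,s}(\partial\Omega)$ for some $\frac12<s\le1$
\end{itemize}
imply $u\in C^{0,\alpha}(\overline\Omega)$.
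\end{theorem}

In \cite{Hirsch} the exponent is allowed to depend on $s$ as well. We also recover the Morrey estimate and the H\"older continuity for the fractional Sobolev boundary data considered there, see Theorem \ref{thm:morrey}.

Before Hirsch's work, W.~Zhu \cite{Zhu} had proved continuity up to the boundary on the two-dimensional disk. Later C.~De Lellis and Z.~Zhao \cite{DZ} proved H\"older continuity for a different boundary problem, that of $(Q-\frac12)$-valued minimizers with a $C^1$ interface. We are not aware of a proof of Theorem \ref{thm:main} other than the original one.

That proof obtains the energy decay by contradiction. Passing to the limit in a sequence of counterexamples requires a concentration compactness lemma, together with gluing and Luckhaus type interpolation lemmas in fractional Sobolev spaces. The limit is then excluded by an inner variation. The planar case is deduced from the three-dimensional one.

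We test the minimality directly, twice. After flattening the boundary, the first competitor pushes the map a small but fixed distance towards an interior point of the half ball. This gives the usual monotonicity inequality with an additional good term, the energy weighted by $x_N$. The second competitor is a cut-off. It shows that the energy cannot concentrate along the flat boundary, so that the good term yields a definite gain. Both comparisons tolerate a small relative error in the energy, and for this reason a $C^1$ boundary causes no extra work. The only property of the target used in this argument is that it is a Lipschitz retract of a Euclidean space.

Several ideas come from earlier work. The passage from an energy inequality at the boundary to H\"older continuity, by way of a differential inequality and Almgren's interior estimate, is as in \cite{Hirsch}. Inward pointing variations are used in \cite[Lemma 3.6]{Hirsch} to exclude homogeneous minimizers with constant boundary values. For harmonic maps this kind of non-existence result goes back to R.~Schoen and K.~Uhlenbeck \cite{SU}, and the device of moving the vertex of a cone into the interior is found in the work of R.~Hardt and F.-H.~Lin \cite[Section 5]{HL}. Our first competitor is a quantitative version of these arguments that allows non-constant boundary values. The second is the standard comparison behind the Caccioppoli inequality for quasi-minima, see M.~Giaquinta and E.~Giusti \cite{GG}. No result of \cite{Hirsch} is used in the proof.

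Section \ref{sec:Q} states the two facts on $Q$-valued functions that we need, Section \ref{sec:setting} fixes the notation and flattens the boundary, and Section \ref{sec:holder} contains the proof.

\section{Background on $Q$-valued functions}\label{sec:Q}

We use the notation of \cite{DS}. Thus $\A_Q(\R^n)$ is the space of unordered $Q$-tuples $\sum_i\llbracket p_i\rrbracket$ of points of $\R^n$, with the metric
\[
\G\Big(\sum_i\llbracket p_i\rrbracket,\sum_i\llbracket q_i\rrbracket\Big)^2=\min_\sigma\sum_i\abs{p_i-q_{\sigma(i)}}^2,
\]
where $\sigma$ runs over all permutations. A map $u\in W^{1,2}(\Omega,\A_Q(\R^n))$ is \emph{Dirichlet minimizing} if it minimizes $\int_\Omega\abs{Du}^2$ among the maps with the same trace. For a closed set $\Qs\subset\R^m$ we write $W^{1,2}(\Omega,\Qs)$ for the maps in $W^{1,2}(\Omega,\R^m)$ with values in $\Qs$ almost everywhere.

The first fact is Almgren's embedding, in the version due to B.~White that preserves the energy; see \cite[Theorem 2.1, Corollary 2.2 and Section 2.2]{DS}.

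\begin{theorem}[embedding and retraction]\label{thm:embed}
There are $m$ and $L$, depending only on $n$ and $Q$, a closed set $\Qs\subset\R^m$ and a bi-Lipschitz bijection $\bxi:\A_Q(\R^n)\to\Qs$ such that
\begin{itemize}
\item[(i)] there is an $L$-Lipschitz map $\brho:\R^m\to\Qs$ which is the identity on $\Qs$;
\item[(ii)] for every bounded Lipschitz domain $\Omega$, the map $u\mapsto\bxi\circ u$ is a bijection from $W^{1,2}(\Omega,\A_Q(\R^n))$ onto $W^{1,2}(\Omega,\Qs)$, it commutes with taking traces, and $\abs{D(\bxi\circ u)}=\abs{Du}$ almost everywhere.
\end{itemize}
\end{theorem}

In particular, if $u$ is Dirichlet minimizing, then $\bxi\circ u$ minimizes the ordinary Dirichlet integral among $\Qs$-valued maps with the same trace.

The second fact is the interior estimate, see \cite[Theorem 2.13]{Almgren} or \cite[Proposition 3.10 and the proof of Theorem 3.9]{DS}.

\begin{theorem}[interior decay]\label{thm:interior}
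For $N\ge2$ there is $\alpha_0=\alpha_0(N,Q)>0$ such that every Dirichlet minimizing $u\in W^{1,2}(\Omega,\A_Q(\R^n))$ satisfies
\[
\int_{B_r(x)}\abs{Du}^2\le\Big(\frac rd\Big)^{N-2+2\alpha_0}\int_{B_d(x)}\abs{Du}^2
\qquad\text{if }0<r\le d\text{ and }B_d(x)\subset\Omega.
\]
\end{theorem}

\section{Setting and notation}\label{sec:setting}

We assume $N\ge2$, since for $N=1$ every $W^{1,2}$ map is of class $C^{0,1/2}$. We write $x=(x',x_N)$ and $B_r^\pm=B_r\cap\{\pm x_N>0\}$. Balls in $\R^{N-1}$ are denoted by $B_r'$, and $\R^{N-1}$ is identified with $\{x_N=0\}$. For $r=1$ we omit the radius. Unless something else is said, constants $C$ depend only on $N,n,Q$ and on the parameters shown as subscripts.

\begin{definition}
Let $0<\epsilon<1$. A map $v\in W^{1,2}(B_R^+,\Qs)$ is \emph{$\epsilon$-minimizing} if
\[
(1-\epsilon)\int_{B_r^+}\abs{Dv}^2\le\int_{B_r^+}\abs{Dw}^2
\]
whenever $0<r\le R$ and $w\in W^{1,2}(B_r^+,\Qs)$ has the same trace as $v$ on $\partial B_r^+$.
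\end{definition}

This property is invariant under dilations of the domain. It arises as follows. Let $\Omega$ and $u$ satisfy (a1) and (a2), and let $0<\epsilon<1$. Since $\partial\Omega$ is compact and of class $C^1$, there is $R=R(\Omega,\epsilon)>0$ such that for every $z\in\partial\Omega$, after a rigid motion taking $z$ to $0$,
\[
\Omega\cap B_{4R}=\{x_N>F(x')\}\cap B_{4R},\qquad F\in C^1(\R^{N-1}),\quad F(0)=0,\quad\abs{DF}\le\tfrac\epsilon4.
\]
The shear $\psi(x)=(x',x_N+F(x'))$ preserves volume, and both $\psi$ and $\psi^{-1}$ are $(1+\frac\epsilon4)$-Lipschitz. Composition with either of them therefore increases Dirichlet integrals at most by the factor $(1+\frac\epsilon4)^2$. As $(1+\frac\epsilon4)^{-4}\ge1-\epsilon$, we find that
\begin{equation}\label{eq:flat}
v_z:=\bxi\circ u\circ\psi\in W^{1,2}(B_{2R}^+,\Qs)\quad\text{is $\epsilon$-minimizing.}
\end{equation}
Moreover, for $r\le 2R$,
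\begin{equation}\label{eq:compare}
\frac12\int_{B_{r/2}(z)\cap\Omega}\abs{Du}^2\le\int_{B_r^+}\abs{Dv_z}^2\le2\int_\Omega\abs{Du}^2.
\end{equation}

The following seminorms are not needed for Theorem \ref{thm:main}, only for case (b2) below. For a map $g$ on an $(N-1)$-dimensional surface $\Sigma$ we put
\[
\llfloor g\rrfloor_{s,\Sigma}^2=\int_{\Sigma\times\Sigma}\frac{\G(g(x),g(y))^2}{\abs{x-y}^{N-1+2s}}\,dx\,dy\quad(0<s<1),
\qquad
\llfloor g\rrfloor_{1,\Sigma}^2=\int_\Sigma\abs{Dg}^2,
\]
with the Euclidean distance in place of $\G$ if $g$ is $\R^m$-valued.

\section{H\"older continuity for $N\ge2$}\label{sec:holder}

We prove the following quantitative statement. Theorem \ref{thm:main} is case (b1) with $\alpha=\alpha_1$, which is admissible because $\alpha_1\le\frac12<s$. Case (b2) is the hypothesis of \cite[Theorem 3.1]{Hirsch}. For $N=2$ and $\beta=s-\frac12$ it holds for all boundary data in $W^{s,2}$, which is the situation of \cite[Theorem 4.2]{Hirsch}.

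\begin{theorem}\label{thm:morrey}
There is $\alpha_1=\alpha_1(N,n,Q)\in(0,\frac12]$ with the following property. Assume \textup{(a1)} and \textup{(a2)}, let $\frac12<s\le1$ and $\beta>0$, and suppose that $g=u|_{\partial\Omega}$ satisfies one of the conditions
\begin{itemize}
\item[(b1)] $[g]_{C^{0,s}(\partial\Omega)}\le M$ and $\beta=s$;
\item[(b2)] $\llfloor g\rrfloor^2_{s,B_r(z)\cap\partial\Omega}\le M^2r^{N-1+2(\beta-s)}$ for all $z\in\partial\Omega$ and $r>0$.
\end{itemize}
Then for every $0<\alpha\le\alpha_1$ with $\alpha<\beta$ we have
\begin{itemize}
\item[(i)] $\int_{B_r(x)\cap\Omega}\abs{Du}^2\le C_{\Omega,s,\beta,\alpha}\big(\int_\Omega\abs{Du}^2+M^2\big)\,r^{N-2+2\alpha}$ for $x\in\overline\Omega$, $r>0$;
\item[(ii)] $u\in C^{0,\alpha}(\overline\Omega)$.
\end{itemize}
\end{theorem}

The boundary data enter only through the energy of their usual extension by mollification. This is the one place where $s>\frac12$ is used.

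\begin{lemma}\label{lem:extension}
Let $\frac12<s\le1$ and $g\in L^2(B_{2R}',\R^m)$. Assume that either
\begin{itemize}
\item[(i)] $[g]_{C^{0,s}(B'_{2R})}\le M$ and $\beta=s$, or
\item[(ii)] $\llfloor g\rrfloor_{s,B_{2r}'}^2\le M^2r^{N-1+2(\beta-s)}$ for $0<r\le R$.
\end{itemize}
Then there is $G\in W^{1,2}(B_R,\R^m)$ with trace $g$ on $B_R'$ and
\begin{equation}\label{eq:G}
\int_{B_r}\abs{DG}^2\le C_sM^2r^{N-2+2\beta}\qquad\text{for }0<r\le R.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\kappa\in C_c^\infty(B')$ with $\int\kappa=1$ and set $G(x)=\int\kappa(y)\,g(x'-\abs{x_N}y)\,dy$. This function is smooth for $x_N\neq0$, and $G(\cdot,x_N)\to g$ locally in $L^2$ as $x_N\to0$. So it suffices to check \eqref{eq:G}. Let $h=\abs{x_N}>0$, and let $\bar g$ be the mean of $g$ over $B_h'(x')$. Differentiating the kernel, and noting that constants do not contribute, we get
\[
\abs{DG(x)}^2\le\frac C{h^2}\fint_{B_h'(x')}\abs{g-\bar g}^2.
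\]
In case (i) this is at most $CM^2h^{2s-2}$, and \eqref{eq:G} follows by integration since $2s-2>-1$.

In case (ii) it is at most $Ch^{2s-2-(N-1)}\llfloor g\rrfloor^2_{s,B_h'(x')}$, by Jensen's inequality if $s<1$ and by Poincar\'e's if $s=1$. For $h\le r$, Fubini's theorem gives $\int_{B_r'}\llfloor g\rrfloor^2_{s,B_h'(x')}\,dx'\le Ch^{N-1}\llfloor g\rrfloor^2_{s,B_{2r}'}$. Hence $\int_{B_r}\abs{DG}^2\le C\llfloor g\rrfloor^2_{s,B_{2r}'}\int_0^rh^{2s-2}\,dh$, which again yields \eqref{eq:G}.
\end{proof}

The main step is the next inequality, which is proved in Subsection \ref{sub:proof}. For $\gamma=0$ and constant $G$ it would be an integrated form of the monotonicity formula. What matters is that $\gamma$ is positive.

\begin{proposition}\label{prop:key}
There are $\epsilon\in(0,1)$, $\gamma>0$ and $C$, depending only on $N,n,Q$, with the following property. If $v\in W^{1,2}(B^+,\Qs)$ is $\epsilon$-minimizing and $G\in W^{1,2}(B,\R^m)$ has the same trace as $v$ on $B'$, then
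\begin{equation}\label{eq:key}
(N+2\gamma)\int_{B^+}(1-\abs x^2)\abs{Dv}^2\le2\int_{B^+}\abs{Dv}^2+C\int_B\abs{DG}^2.
\end{equation}
\end{proposition}

We first show how the theorem follows from it.

\begin{proof}[Proof of Theorem \ref{thm:morrey}]
Take $\epsilon$ and $\gamma$ from Proposition \ref{prop:key}, put $\alpha_1=\min\{\alpha_0,\gamma,\frac12\}$, and let $R=R(\Omega,\epsilon)$ be as in Section \ref{sec:setting}. In this proof $C$ may also depend on $\Omega,s,\beta,\alpha$.

Fix $z\in\partial\Omega$ and let $v=v_z$ be the map in \eqref{eq:flat}. Since $\bxi$ is Lipschitz and $\psi$ is bi-Lipschitz, the trace of $v$ on $B_{2R}'$ satisfies the assumptions of Lemma \ref{lem:extension} with $CM$ in place of $M$. Let $G$ be its extension. For $0<r\le R$ define
\[
I(r)=\int_{B_r^+}(r^2-\abs x^2)\abs{Dv}^2,\qquad\text{so that}\qquad I'(r)=2r\int_{B_r^+}\abs{Dv}^2.
\]
Apply \eqref{eq:key} to $v(r\,\cdot)$ and $G(r\,\cdot)$, multiply by $r^N$ and use \eqref{eq:G}. Because $\alpha\le\gamma$, this gives
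\[
(N+2\alpha)I(r)\le rI'(r)+CM^2r^{N+2\beta},
\]
that is, $\big(r^{-N-2\alpha}I(r)\big)'\ge-CM^2r^{2(\beta-\alpha)-1}$. Integrating from $r$ to $R$ and using $\alpha<\beta$, we obtain
\[
\frac34\,r^{2-N-2\alpha}\int_{B_{r/2}^+}\abs{Dv}^2\le r^{-N-2\alpha}I(r)\le R^{2-N-2\alpha}\int_{B_R^+}\abs{Dv}^2+CM^2.
\]
Put $\Lambda=\int_\Omega\abs{Du}^2+M^2$. By \eqref{eq:compare} we conclude that
\begin{equation}\label{eq:boundary}
\int_{B_r(z)\cap\Omega}\abs{Du}^2\le C\Lambda r^{N-2+2\alpha}\qquad\text{for all }z\in\partial\Omega
\end{equation}
and $r\le R/4$. For $r>R/4$ the same bound is trivial.

Now let $x\in\overline\Omega$, and choose $z\in\partial\Omega$ with $d:=\dist(x,\partial\Omega)=\abs{x-z}$. If $r\ge d$, then $B_r(x)\subset B_{2r}(z)$ and (i) follows from \eqref{eq:boundary}. If $r<d$, then Theorem \ref{thm:interior} and \eqref{eq:boundary} give
\[
\int_{B_r(x)}\abs{Du}^2\le\Big(\frac rd\Big)^{N-2+2\alpha}\int_{B_{2d}(z)\cap\Omega}\abs{Du}^2\le C\Lambda r^{N-2+2\alpha}.
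\]
This proves (i). By Morrey's lemma, a map in $W^{1,2}(\Omega,\R^m)$ on a bounded Lipschitz domain whose energy satisfies (i) belongs to $C^{0,\alpha}(\overline\Omega)$; see \cite[Theorem 2.9 and Proposition 3.7]{Giusti}. Applied to $\bxi\circ u$, this gives (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sub:proof}

Throughout this subsection $v\in W^{1,2}(B^+,\Qs)$ is $\epsilon$-minimizing, and $G\in W^{1,2}(B,\R^m)$ has the same trace as $v$ on $B'$. We write $\phi(x)=1-\abs x^2$ and
\[
E=\int_{B^+}\abs{Dv}^2,\quad I=\int_{B^+}\phi\abs{Dv}^2,\quad H=\int_{B^+}x_N\abs{Dv}^2,\quad K=\int_B\abs{DG}^2.
\]
The goal is $(N+2\gamma)I\le2E+CK$. The first competitor produces a gain proportional to $H$, and the second bounds $H$ from below.

\subsubsection{Pushing inwards}
We shall use Hardy's inequality in the form
\begin{equation}\label{eq:hardy}
\int_B\frac{\abs f^2}{\phi^2}\le\int_B\abs{Df}^2\qquad\text{for }f\in W_0^{1,2}(B,\R^m).
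\end{equation}
Indeed, $\Div(x/\phi)=(N\phi+2\abs x^2)/\phi^2\ge2/\phi^2$. For $f\in C_c^\infty$ an integration by parts therefore gives $\int\abs f^2/\phi^2\le\int\abs f\abs{Df}/\phi$, and \eqref{eq:hardy} follows by Cauchy--Schwarz and density.

\begin{lemma}\label{lem:push}
There is $C_0=C_0(N)$ such that, if $0<\tau\le\frac14$ and $\epsilon\le\tau^4$, then
\begin{equation}\label{eq:push}
NI+2\tau H\le(2+C_0\tau^2)E+C_\tau K.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The deformation.} On $\overline B$ define
\[
X(x)=\phi(x)(\tau e_N-x),\qquad\Phi(x)=x+\tau^2X(x).
\]
We have $DX\zeta=-\phi\zeta+2(x\cdot\zeta)(x-\tau e_N)$ for $\zeta\in\R^N$. Thus $X$, extended by zero outside $B$, is $3$-Lipschitz, and $\tau^2X$ is a $\frac12$-contraction. So $\Phi$ is a diffeomorphism of $\overline B$ which fixes $\partial B$ pointwise, and $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz. Its last component is $\Phi_N=(1-\tau^2\phi)x_N+\tau^3\phi$. Hence $\Phi(B^+)\subset B^+$, and for $x\in B$
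\begin{equation}\label{eq:gap}
\Phi_N(x)\le0\quad\Longrightarrow\quad-x_N\ge\tau^3\phi(x).
\end{equation}

\emph{The competitor.} We want to use $v\circ\Phi^{-1}$ on $\Phi(B^+)$, and have to fill the rest of $B^+$ at a cost that depends only on $G$. Let
\[
\mu=\min\Big\{1,\frac{\max\{-x_N,0\}}{\tau^3\phi}\Big\},\qquad f=G\circ\Phi-G.
\]
Then $\mu$ is locally Lipschitz in $B$ with $\abs{D\mu}\le3\tau^{-3}/\phi$. By \eqref{eq:hardy}, multiplication by $\mu$ is a bounded operator on $W_0^{1,2}(B,\R^m)$, with norm at most $C_\tau$. Since $\Phi$ fixes $\partial B$, we have $f\in W_0^{1,2}(B,\R^m)$, and $\int_B\abs{Df}^2\le CK$. Therefore
\begin{equation}\label{eq:correction}
\mu f\in W_0^{1,2}(B,\R^m),\qquad\int_B\abs{D(\mu f)}^2\le C_\tau K.
\end{equation}
Let $\bar v\in W^{1,2}(B,\R^m)$ be equal to $v$ on $B^+$ and to $G$ on $B^-$, and put
\[
V=\bar v+\mu f,\qquad w=\brho\circ V\circ\Phi^{-1}.
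\]
On $\{\Phi_N\le0\}$ we have $\mu=1$ by \eqref{eq:gap}, and so $V=G\circ\Phi$ there. In other words, $V\circ\Phi^{-1}=G$ on $B^-$. On $\partial B$ the map $V\circ\Phi^{-1}$ has the same trace as $\bar v$. It thus has the same trace as $v$ on all of $\partial B^+$. The same is true of $w$, because $\brho\circ v=v$. Hence $w|_{B^+}$ is a competitor for $v$.

On $B^+$ we have $\mu=0$, so that $w=v\circ\Phi^{-1}$ on $\Phi(B^+)$. On $B^-$ we have $V=G+\mu f$, so that by \eqref{eq:correction} the energy of $w$ on $\Phi(B^-)$ is at most $C_\tau K$. Consequently
\begin{equation}\label{eq:minimality}
(1-\tau^4)E\le\int_{\Phi(B^+)}\abs{D(v\circ\Phi^{-1})}^2+C_\tau K.
\end{equation}

\emph{The energy.} Changing variables and expanding in $\tau^2$, with a constant $C=C(N)$,
\begin{align*}
\int_{\Phi(B^+)}\abs{D(v\circ\Phi^{-1})}^2&=\int_{B^+}\abs{Dv\,(D\Phi)^{-1}}^2\det D\Phi\\
&\le E+\tau^2\int_{B^+}\big(\abs{Dv}^2\Div X-2\langle Dv,Dv\,DX\rangle\big)+C\tau^4E.
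\end{align*}
With $a=\sum_jx_jD_jv$ and $b=\tau D_Nv$, the formula for $DX$ gives
\[
\Div X=-N\phi+2\abs x^2-2\tau x_N,\qquad\langle Dv,Dv\,DX\rangle=-\phi\abs{Dv}^2+2a\cdot(a-b).
\]
Since $\phi+\abs x^2=1$, the last integrand above equals
\[
(2-N\phi-2\tau x_N)\abs{Dv}^2+\abs b^2-\abs{2a-b}^2\le(2-N\phi-2\tau x_N+\tau^2)\abs{Dv}^2.
\]
Its integral is thus at most $(2+\tau^2)E-NI-2\tau H$. Inserting this in \eqref{eq:minimality} and dividing by $\tau^2$ gives \eqref{eq:push}.
\end{proof}

\subsubsection{Cutting off}

\begin{lemma}\label{lem:cut}
If $\epsilon\le\frac12$, then for every $\delta>0$
\begin{equation}\label{eq:cut}
I\le\delta E+C_\delta(H+K).
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge2$ be an integer, and divide $B^+\setminus B_{1-1/k}$ into $k$ half annuli of width $k^{-2}$. On one of them, say $B_r^+\setminus B_{r-k^{-2}}$, the energy of $v$ is at most $E/k$. Let $\chi:\overline{B_r}\to[0,1]$ be a $k^2$-Lipschitz function which vanishes on $B_{r-k^{-2}}$ and equals $1$ on $\partial B_r$. Put $f=v-G$. The map $\brho\circ(G+\chi f)$ has the same trace as $v$ on $\partial B_r^+$, and
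\[
D(G+\chi f)=(1-\chi)DG+\chi Dv+f\otimes D\chi.
\]
Therefore
\[
\frac12\int_{B_r^+}\abs{Dv}^2\le3L^2\Big(K+\frac Ek+k^4\int_{B^+}\abs f^2\Big).
\]
Since $\phi\le1$ in $B_r$ and $\phi\le2/k$ outside $B_r$, it follows that
\begin{equation}\label{eq:caccioppoli}
I\le\frac Ck\,E+CK+Ck^4\int_{B^+}\abs f^2.
\end{equation}
The trace of $f$ on $B'$ vanishes. On almost every vertical segment $\{x'\}\times(0,\ell)$ of $B^+$, where $\ell=\sqrt{1-\abs{x'}^2}\le1$, the Cauchy--Schwarz inequality and $\int_0^1t^{-1/2}\,dt=2$ give
\[
\abs{f(x',x_N)}^2\le\Big(\int_0^\ell\abs{D_Nf(x',t)}\,dt\Big)^2\le\int_0^\ell2\sqrt t\,\abs{D_Nf(x',t)}^2\,dt.
\]
We integrate over $B^+$ and use $2\sqrt t\le k^{-5}+k^5t$ to obtain
\[
\int_{B^+}\abs f^2\le2k^{-5}(E+K)+2k^5(H+K).
\]
Together with \eqref{eq:caccioppoli} this gives $I\le CE/k+Ck^9(H+K)$. Now choose $k\ge C/\delta$.
\end{proof}

\subsubsection{Conclusion}

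\begin{proof}[Proof of Proposition \ref{prop:key}]
Lemma \ref{lem:cut} with $\delta=\frac1{2N}$ provides $c=c(N,n,Q)>0$ such that, whenever $\epsilon\le\frac12$,
\[
H\ge c\Big(I-\frac E{2N}\Big)-K.
\]
Fix $\tau\in(0,\frac14]$ with $C_0\tau\le c/N$, and put $\epsilon=\tau^4$. Inserting the lower bound for $H$ in \eqref{eq:push}, we find
\[
(N+2c\tau)\,I\le\Big(2+\frac{c\tau}N+C_0\tau^2\Big)E+CK\le2\Big(1+\frac{c\tau}N\Big)E+CK.
\]
Division by $1+c\tau/N$ gives \eqref{eq:key} with $2\gamma=\dfrac{c\tau}{1+c\tau/N}>0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Almgren}
F.J.~Almgren, \textit{Almgren's big regularity paper}, World Scientific Monograph Series in Mathematics 1, World Scientific, River Edge, NJ, 2000.

\bibitem{DS}
C.~De Lellis, E.N.~Spadaro, \textit{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991; arXiv:0803.0060.

\bibitem{DZ}
C.~De Lellis, Z.~Zhao, \textit{Dirichlet energy-minimizers with analytic boundary}, arXiv:1906.10097.

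\bibitem{GG}
M.~Giaquinta, E.~Giusti, \textit{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 79--107.

\bibitem{Giusti}
E.~Giusti, \textit{Direct methods in the calculus of variations}, World Scientific, River Edge, NJ, 2003.

\bibitem{HL}
R.~Hardt, F.-H.~Lin, \textit{Mappings minimizing the $L^p$ norm of the gradient}, Comm. Pure Appl. Math. \textbf{40} (1987), 555--588.

\bibitem{Hirsch}
J.~Hirsch, \textit{Boundary regularity of Dirichlet minimizing $Q$-valued functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 1353--1407. Statements are cited with the numbering of arXiv:1402.2559.

\bibitem{SU}
R.~Schoen, K.~Uhlenbeck, \textit{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.

\bibitem{Zhu}
W.~Zhu, \textit{Two-dimensional multiple-valued Dirichlet minimizing functions}, Comm. Partial Differential Equations \textbf{33} (2008), 1847--1861.

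\end{thebibliography}

\end{document}
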